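\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\e}{\mathbf{e}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\title{A short proof of the light-tailed asymptotics\\ of Markov chains of M/G/1 type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kimura, Daikoku, Masuyama and Takahashi obtained asymptotic formulae for
the stationary tail probability vectors of a Markov chain of M/G/1 type,
allowing both periodic decay and decay governed by the jumps from the
boundary. We give a short proof of these formulae, with the same
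hypotheses and error terms. It uses neither the $G$- and $R$-matrices nor
renewal theory. The main step is the positivity of the prefactor, which we
express through the stationary mean drift of a truncated exponential
function. This drift is nonnegative at every state and positive at one
state at least. The argument also gives positive prefactors for the
stationary probabilities themselves.
\end{abstract}

\section{Introduction}

Consider a Markov chain of M/G/1 type \cite{Neuts}. Level $0$ is a finite
set of states, and level $k\ge1$ consists of the states $(k,j)$ with phase
$j\in\M=\{1,\dots,M\}$. Partitioned by levels, the stochastic transition
matrix is
\[
T=\begin{pmatrix}
B(0)&B(1)&B(2)&B(3)&\cdots\\
C(0)&A(1)&A(2)&A(3)&\cdots\\
O&A(0)&A(1)&A(2)&\cdots\\
O&O&A(0)&A(1)&\cdots\\
\vdots&\vdots&\vdots&\vdots&\ddots
\end{pmatrix},
\]
where $A=\sum_{k\ge0}A(k)$ is also stochastic. Let $r_A$ and $r_B$ be the
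radii of convergence of $A^*(z)=\sum_{k\ge0}z^kA(k)$ and
$B^*(z)=\sum_{k\ge1}z^kB(k)$, and let $\e$ be a column vector of ones. The
next two assumptions stand throughout.

\begin{assumption}\label{as1}
The matrices $T$ and $A$ are irreducible, and
$\rho:=\pi\sum_{k\ge1}kA(k)\e<1$, where $\pi$ is the stationary
probability vector of $A$.
\end{assumption}

\begin{assumption}\label{as2}
Both $r_A$ and $r_B$ exceed $1$.
\end{assumption}

The chain is then positive recurrent
\cite[Chapter~XI, Proposition~3.1]{Asmussen}. Write its stationary
distribution as $x=(x(0),x(1),\dots)>0$. We are interested in the tail
vectors $\ol x(k)=\sum_{l>k}x(l)$. Put
\[
x^*(z)=\sum_{k\ge1}z^kx(k),\qquad \Gamma(z)=A^*(z)/z,\qquad
b(z)=x(0)B^*(z)-x(1)A(0).
\]
Multiplying the balance equations
$x(k)=x(0)B(k)+\sum_{l=1}^{k+1}x(l)A(k+1-l)$ by $z^k$ and summing over
$k\ge1$, we get
\begin{equation}\label{balance}
x^*(z)\,(I-\Gamma(z))=b(z),\qquad 0<|z|<1.
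\end{equation}
Let $\delta(\cdot)$ denote the spectral radius. The third assumption is in
force whenever $\theta$ appears.

\begin{assumption}\label{as3}
The equation $\delta(A^*(\theta))=\theta$ has a solution
$\theta\in(1,r_A)$.
\end{assumption}

For $\theta<r_B$, Falkenberg \cite{Falk} and Gail et al.\ \cite{GHT00}
derived geometric asymptotics from the poles of $x^*$. Falkenberg took as
a hypothesis the inequality that makes the prefactor positive. Takine
\cite{Takine} found that the prefactor can be periodic in $k$, and treated
this case by means of a matrix product form and the Markov key renewal
theorem. Kimura et al.\ \cite{KDMT} gave one formula, with an
exponentially smaller error, for the periodic and aperiodic cases
together. This is their main theorem \cite[Theorem~3.1]{KDMT}. They also
treated $\theta\ge r_B$. For chains of GI/G/1 type, see
\cite{LiZhao,KMT}.

The proof in \cite{KDMT} starts from a light-tail criterion quoted from Li
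and Zhao. It obtains positivity in two stages. The coefficient at the real
pole is shown to be positive through the $RG$-factorization and structure
theorems for $G$ and $R$. A general theorem on nonnegative sequences then
controls the oscillating terms.

This paper keeps the classical method of poles but needs none of these
ingredients. Both stages are replaced by Lemma~\ref{lem-pos}, which uses
only stationarity, irreducibility and the function $\max(h-K,0)$, where
$h$ is an exponential function on the state space and $K$ is a constant.
Apart from the existence of $x$, we take for granted only elementary
complex analysis and the textbook matrix facts listed in
Section~\ref{sec-pre}.

Section~\ref{sec-pre} finds the poles of $(I-\Gamma(z))^{-1}$.
Section~\ref{sec-main} proves the main theorem and then the other three
asymptotic theorems of \cite{KDMT}. The appendix contains two short lemmas
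on power series.

\section{Preliminaries}\label{sec-pre}

Inequalities, absolute values and $O$-estimates for vectors and matrices
are entrywise. We use the following facts \cite[Chapters~6 and~8]{HJ}. If
$Y$ is nonnegative and irreducible, then
$\delta(Y)=\lim_n(\e^{\rm t}Y^n\e)^{1/n}$ is a simple eigenvalue with
positive left and right eigenvectors, and $|X|\le Y$ implies
$\delta(X)\le\delta(Y)$. A simple eigenvalue of an analytic family $Y(y)$
is differentiable, with derivative $\mu Y'v$, where $\mu$ and $v$ are its
left and right eigenvectors and $\mu v=1$.

\subsection{Period of the non-boundary transitions}

Call $(i,k,j)$ a \emph{step} from phase $i$ to phase $j$, with
\emph{displacement} $k\ge-1$, if $[A(k+1)]_{i,j}>0$. The displacement of a
path of steps is the sum of their displacements. Fix a phase $i_0$. The
\emph{period} $\tau$ is the greatest common divisor of the displacements
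of the closed paths at $i_0$.

\begin{lem}\label{lem-period}
The period is positive and independent of $i_0$. There is a function
$p:\M\to\Z$ such that
\begin{equation}\label{cong}
k\equiv p(j)-p(i)\pmod\tau\qquad\text{for every step }(i,k,j).
\end{equation}
\end{lem}

\begin{proof}
For the moment allow $\tau=0$, in which case congruence means equality.
For each $j$ choose a path from $i_0$ to $j$ and a path back, with
displacements $p(j)$ and $q(j)$. For a step $(i,k,j)$, both $p(i)+k+q(j)$
and $p(j)+q(j)$ are multiples of $\tau$, which gives \eqref{cong}. So
$\tau$ divides the displacement of every closed path, and by symmetry it
does not depend on $i_0$. If $\tau$ were $0$, then
$\rho-1=\sum_{i,j}\pi_i[A]_{i,j}(p(j)-p(i))=0$, contrary to
Assumption~\ref{as1}.
\end{proof}

Fix any $p$ satisfying \eqref{cong}. Let $\Omega$ be the set of $\tau$th
roots of unity, and let
$\Delta(\omega)=\operatorname{diag}(\omega^{-p(j)})_{j\in\M}$. By
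\eqref{cong},
\begin{equation}\label{rot}
\Gamma(\omega z)=\Delta(\omega)\Gamma(z)\Delta(\omega)^{-1},
\qquad\omega\in\Omega.
\end{equation}

\subsection{Poles of $(I-\Gamma(z))^{-1}$}

Let $\mu$ and $v$ be positive left and right eigenvectors of
$\Gamma(\theta)$ for its eigenvalue $\delta(\Gamma(\theta))=1$, with
$\mu\e=\mu v=1$. Define
\[
D=\frac{d}{dy}\delta(A^*(y))\Big|_{y=\theta}-1=\theta\mu\Gamma'(\theta)v.
\]
The two expressions agree because $\delta(A^*(y))=y\,\delta(\Gamma(y))$.
Put $\theta_*=\theta$ if Assumption~\ref{as3} holds, and $\theta_*=r_A$
otherwise.

\begin{lem}\label{lem-convex}
We have $\delta(\Gamma(y))<1$ for $1<y<\theta_*$. Under
Assumption~\ref{as3}, $D>0$.
\end{lem}

\begin{proof}
The function $\varphi(t)=\log\delta(\Gamma(e^t))$ is convex
\cite{Kingman}. Indeed, it is the limit of the functions
$n^{-1}\log(\e^{\rm t}\Gamma(e^t)^n\e)$, which are convex by H\"older's
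inequality. Also $\varphi(0)=0$ and
$\varphi'(0)=\pi\Gamma'(1)\e=\rho-1<0$. If $\varphi$ has no zero in
$(0,\log r_A)$, it is therefore negative there. If
$\varphi(\log\theta)=0$, convexity gives $\varphi<0$ on $(0,\log\theta)$
and $D=\varphi'(\log\theta)>0$.
\end{proof}

For $1<|z|<\theta_*$ we have $\delta(\Gamma(z))\le\delta(\Gamma(|z|))<1$.
Hence
\[
F(z):=(I-\Gamma(z))^{-1}
\]
is holomorphic for $1<|z|<\theta_*$. In particular $\det(I-\Gamma(z))$ is
not identically zero, so $F$ is meromorphic for $0<|z|<r_A$.

\begin{lem}\label{lem-poles}
The poles of $F$ on $|z|=\theta$ are the points $\theta\omega$ with
$\omega\in\Omega$. They are simple, and
\begin{equation}\label{res}
\lim_{z\to\theta\omega}\Bigl(1-\frac z{\theta\omega}\Bigr)F(z)
=\frac{\Delta(\omega)\,v\mu\,\Delta(\omega)^{-1}}{D}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $|\omega|=1$ and $\Gamma(\theta\omega)w=w$ for some $w\ne0$.
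With $u_j=w_j/v_j$ this reads
\[
u_i=\sum_{k,j}\frac{\theta^k[A(k+1)]_{i,j}v_j}{v_i}\;\omega^ku_j ,
\]
and the fractions sum to $1$. Take $i$ with $|u_i|$ maximal. Then
$\omega^ku_j=u_i$ for every step $(i,k,j)$, so $|u_j|$ is maximal too.
Following a closed path at $i$ with displacement $k$, we get $\omega^k=1$.
Thus $\omega\in\Omega$.

By \eqref{rot} it remains to treat $\omega=1$. As $I-\Gamma(\theta)$ is
singular, $F$ has a pole at $\theta$, say of order $n\ge1$. Let
$L=\lim_{z\to\theta}(1-z/\theta)^nF(z)\ne O$. Then
$L(I-\Gamma(\theta))=(I-\Gamma(\theta))L=O$, so $L=a\,v\mu$ for a scalar
$a\ne0$. Since
$\mu(I-\Gamma(z))=(1-z/\theta)\bigl(\theta\mu\Gamma'(\theta)+o(1)\bigr)$
as $z\to\theta$,
\[
1=\mu(I-\Gamma(z))F(z)v=(1-z/\theta)^{1-n}\bigl(aD+o(1)\bigr).
\]
Because $aD\neq0$, this forces $n=1$ and $a=1/D$.
\end{proof}

\section{Main Results}\label{sec-main}

By \eqref{balance}, the formula
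\begin{equation}\label{cont}
x^*(z)=b(z)F(z)
\end{equation}
continues $x^*$ meromorphically to $|z|<\min(r_A,r_B)$. The continuation
has no pole on $|z|=1$, because $x^*$ is bounded in the open unit disc.
Therefore
\begin{equation}\label{holo}
x^*\ \text{is holomorphic for }|z|<\min(\theta_*,r_B).
\end{equation}

\subsection{Case of $\theta<r_B$}

For $s\in\Z$ and $k\ge0$, define a column vector $h_s(k)$ and a number
$\alpha_s$ by
\[
[h_s(k)]_j=\begin{cases}\theta^kv_j,&k-p(j)\equiv s\pmod\tau,\\
0,&\text{otherwise},\end{cases}
\qquad
\alpha_s=x(0)\sum_{k\ge1}B(k)h_s(k)-x(1)A(0)h_s(0).
\]
The series converges because $\theta<r_B$. Both $h_s$ and $\alpha_s$
depend only on $s$ modulo $\tau$.

\begin{lem}\label{lem-pos}
If $\theta<r_B$, then $\alpha_s>0$ for every $s$.
\end{lem}

\begin{proof}
Let $h$ be the function on the state space that equals $0$ on level $0$
and $h_s(k)$ on level $k\ge1$. By \eqref{cong}, a step leaves the residue
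class of (level)\,$-$\,$p$(phase) unchanged. Together with
$\Gamma(\theta)v=v$, this gives
\[
\sum_{n\ge0}A(n)h_s(k+n-1)=h_s(k),\qquad k\ge1.
\]
So $Th-h$ vanishes on all levels $k\ge2$. It equals $-A(0)h_s(0)$ on level
$1$ and $\sum_{k\ge1}B(k)h_s(k)$ on level $0$. Thus $\alpha_s=x(Th-h)$.

Put $K=\theta\max_jv_j$ and $f=\max(h-K,0)$. The function $g=h-f$ is
bounded, so $x(Tg-g)=0$ by stationarity. Hence
\begin{equation}\label{drift}
\alpha_s=x(Tf-f).
\end{equation}
On levels $0$ and $1$ we have $f=0\le Tf$. On the other levels,
$Tf\ge\max(Th-K,0)=f$. So $Tf-f\ge0$ everywhere.

Finally, $f$ vanishes on level $0$, but it does not vanish identically,
since $h$ is unbounded. As $T$ is irreducible, some state with $f=0$ leads
in one transition to a state with $f>0$. At the former state $Tf-f>0$.
Since $x>0$, the right side of \eqref{drift} is positive.
\end{proof}

\begin{thm}[{\cite[Theorem~3.1]{KDMT}}]\label{thm1}
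Under Assumptions~\ref{as1}--\ref{as3}, let $\theta<r_B$. There is
$\varepsilon>0$ such that, for $l=0,1,\dots,\tau-1$ and $n\to\infty$,
\[
\ol x(n\tau+l)=\theta^{-n\tau-l}c_l+O\bigl((\theta+\varepsilon)^{-n\tau-l}\bigr),
\]
where
\begin{equation}\label{cl}
c_l=\sum_{\omega\in\Omega}\omega^{-l}\,
\frac{[x(0)B^*(\theta\omega)-x(1)A(0)]\Delta(\omega)v}{(\theta\omega-1)D}\;
\mu\Delta(\omega)^{-1}>0.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{cont}, \eqref{holo} and Lemma~\ref{lem-poles}, the only possible
singularities of $x^*$ in $|z|\le\theta$ are simple poles at the points
$\theta\omega$, $\omega\in\Omega$. Subtracting the principal parts given
by \eqref{res} and applying Cauchy's estimate (Lemma~\ref{lemA1}), we
obtain
\begin{equation}\label{local}
x(k)=\theta^{-k}d_k+O((\theta+\varepsilon)^{-k}),\qquad
d_k=\sum_{\omega\in\Omega}\omega^{-k}\,
\frac{b(\theta\omega)\Delta(\omega)v}{D}\;\mu\Delta(\omega)^{-1}.
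\end{equation}
Now $(\theta\omega)^k\Delta(\omega)v=\sum_{s=0}^{\tau-1}\omega^sh_s(k)$,
so $b(\theta\omega)\Delta(\omega)v=\sum_{s=0}^{\tau-1}\omega^s\alpha_s$.
Orthogonality of the roots of unity and Lemma~\ref{lem-pos} give
\begin{equation}\label{dk}
[d_k]_j=\frac{\mu_j}{D}\sum_{s=0}^{\tau-1}\alpha_s
\sum_{\omega\in\Omega}\omega^{s-k+p(j)}
=\frac{\tau\mu_j}{D}\,\alpha_{k-p(j)}>0.
\end{equation}
Summing \eqref{local} over the levels above $n\tau+l$ yields the expansion
with $c_l=\sum_{i\ge1}\theta^{-i}d_{l+i}>0$. This is the vector in
\eqref{cl}, because
$\sum_{i\ge1}(\theta\omega)^{-i}=1/(\theta\omega-1)$.
\end{proof}

\begin{rem}
Equations \eqref{local} and \eqref{dk} say slightly more than the theorem:
the prefactor of $x(k)$ itself is positive at every level and phase. They
also show that the least period of $l\mapsto c_l$, called $\tau'$ in
\cite{KDMT}, is the least period of $s\mapsto\alpha_s$. Indeed, each is the
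order of the group generated by those $\omega\in\Omega$ with
$b(\theta\omega)\Delta(\omega)v\ne0$.
\end{rem}

\subsection{Case of $\theta>r_B$, or of no $\theta$}

The remaining cases need the following hypothesis from \cite{KDMT}.

\begin{assumption}\label{asB}
The radius $r_B$ is finite, and $B^*$ extends meromorphically to a
neighborhood of the disc $|z|\le r_B$. For some integer $m\ge1$, the limit
of $(1-z/r_B)^mB^*(z)$ as $z\to r_B$ is a finite, nonnegative and nonzero
matrix.
\end{assumption}

Since $|B^*(z)|\le B^*(|z|)$ for $|z|<r_B$, all poles of $B^*$ on
$|z|=r_B$ have order at most $m$. For $|\zeta|=1$ put
\[
\wt B(r_B\zeta)=\lim_{z\to r_B\zeta}\Bigl(1-\frac z{r_B\zeta}\Bigr)^mB^*(z),
\qquad Z=\{\zeta:\wt B(r_B\zeta)\ne O\}.
\]
The set $Z$ is finite and contains $1$. We work with
\begin{equation}\label{tailgf}
\ol x^*(z):=\sum_{k\ge0}z^k\ol x(k)=\frac{x^*(z)-x^*(1)}{z-1}.
\end{equation}
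If $r_B\le\theta_*$ and $r_B<r_A$, then by \eqref{cont} and \eqref{holo}
this function is holomorphic for $|z|<r_B$ and meromorphic in a
neighborhood of $|z|\le r_B$. Its coefficients are nonincreasing. Below,
$E_{n,r}(k)$ denotes a term that is $O((r+\varepsilon)^{-k})$ for some
$\varepsilon>0$ if $n=1$, and $O(k^{n-2}r^{-k})$ if $n\ge2$.

\begin{thm}[{\cite[Theorems~3.2 and~3.3]{KDMT}}]\label{thm2}
Under Assumptions~\ref{as1}, \ref{as2} and \ref{asB}, let $r_B<\theta_*$.
That is, either $\theta$ exists and $\theta>r_B$, or $\theta$ does not
exist and $r_A>r_B$. Then
\[
\ol x(k)=\frac{k^{m-1}}{(m-1)!}\,r_B^{-k}\,\xi(k)+E_{m,r_B}(k),\qquad
\xi(k)=\sum_{\zeta\in Z}\zeta^{-k}\,
\frac{x(0)\wt B(r_B\zeta)}{r_B\zeta-1}\,\bigl(I-\Gamma(r_B\zeta)\bigr)^{-1},
\]
and $\inf_{k\ge0}[\xi(k)]_j>0$ for every $j\in\M$.
\end{thm}

\begin{proof}
The function $F$ is holomorphic near $|z|=r_B$. By \eqref{cont} and
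\eqref{tailgf}, the poles of $\ol x^*$ on this circle have order at most
$m$, and
\[
\lim_{z\to r_B\zeta}\Bigl(1-\frac z{r_B\zeta}\Bigr)^m\ol x^*(z)
=\frac{x(0)\wt B(r_B\zeta)}{r_B\zeta-1}\,F(r_B\zeta).
\]
At $\zeta=1$ this vector is positive: $x(0)\wt B(r_B)$ is nonnegative and
nonzero, and $F(r_B)=\sum_{n\ge0}\Gamma(r_B)^n>O$ by irreducibility. Apply
Lemmas~\ref{lemA1} and \ref{lemA2} to each entry.
\end{proof}

\begin{rem}
In \cite{KDMT} it is stated that $\xi(k)\ge0$ and $\limsup_k\xi(k)>0$, and
that $\xi(k)>0$ when $Z$ consists of roots of unity. The uniform lower
bound contains all three statements.
\end{rem}

\begin{rem}
Let $Z=\{1\}$ and $\ol B(k)=\sum_{l>k}B(l)$. Applying Lemma~\ref{lemA1} to
$(B^*(z)-B^*(1))/(z-1)$ and comparing with Theorem~\ref{thm2} gives
\[
\ol x(k)=x(0)\ol B(k)\bigl(I-\Gamma(r_B)\bigr)^{-1}+E_{m,r_B}(k).
\]
The first term is positive for all $k$, as $\ol B(k)\neq O$. This is
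\cite[Corollary~3.2]{KDMT}, except that the formula printed there has a
further factor $1/(r_B-1)$, which is already contained in $\ol B(k)$.
\end{rem}

\subsection{Case of $\theta=r_B$}

\begin{thm}[{\cite[Theorem~3.4]{KDMT}}]\label{thm3}
Under Assumptions~\ref{as1}--\ref{as3} and \ref{asB}, let $\theta=r_B$.
Then
\[
\ol x(k)=\frac{k^m}{m!}\,\theta^{-k}\,\widehat c_k+O(k^{m-1}\theta^{-k}),
\qquad
\widehat c_k=\sum_{\omega\in\Omega\cap Z}\omega^{-k}\,
\frac{x(0)\wt B(\theta\omega)\Delta(\omega)v}{(\theta\omega-1)D}\;
\mu\Delta(\omega)^{-1}>0.
\]
The vector $\widehat c_k$ depends only on $k$ modulo the order of the
group generated by $\Omega\cap Z$.
\end{thm}

\begin{proof}
By \eqref{cont}, \eqref{tailgf} and Lemma~\ref{lem-poles}, the poles of
$\ol x^*$ on $|z|=\theta$ have order at most $m+1$. This order can occur
only at the points $\theta\omega$ with $\omega\in\Omega\cap Z$, where
\[
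\lim_{z\to\theta\omega}\Bigl(1-\frac z{\theta\omega}\Bigr)^{m+1}\ol x^*(z)
=\frac{x(0)\wt B(\theta\omega)\Delta(\omega)v}{(\theta\omega-1)D}\;
\mu\Delta(\omega)^{-1}.
\]
At $\omega=1$ this vector is positive, since $x(0)$, $v$, $\mu$ and $D$
are positive and $\wt B(\theta)$ is nonnegative and nonzero. Apply
Lemmas~\ref{lemA1} and \ref{lemA2} to each entry. The periodicity is clear
from the formula.
\end{proof}

The sum in \cite{KDMT} runs over those $\omega\in\Omega\cap Z$ for which
$\theta\omega$ is a pole of $\ol x^*$. Any other term is zero, so the two
sums agree.

\subsection{Remarks}

Section~\ref{sec-pre} consists of known arguments in short form. The
function $p$ and the location of the poles appear in \cite{GHT96,KDMT}.
The maximum argument in Lemma~\ref{lem-poles} is Wielandt's from
Perron--Frobenius theory, and the residue computation is the simplest case
of Keldysh's theorem on analytic matrix functions.

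Lemma~\ref{lem-pos} has relatives outside the matrix-analytic literature.
An identity like $\alpha_s=x(Th-h)$ gives the constant in Goldie's
implicit renewal theorem \cite{Goldie} and in Korshunov's theorem on
asymptotically homogeneous chains (see \cite[Section~3]{Korshunov}). In
those settings positivity also needs a separate argument. Denisov et al.\
\cite{DKW} obtain it for scalar chains by constructing a harmonic function
of the killed chain and applying a renewal theorem. Aspandiiarov and
Iasnogorodski \cite{AI} use submartingales to bound stationary measures
from below. The contribution here is to observe that one truncation, made
separately in each residue class, settles positivity for chains of M/G/1
type with no auxiliary construction.

\appendix
\section{Coefficients of Meromorphic Power Series}

Let $\psi(z)=\sum_{k\ge0}\psi_kz^k$ be holomorphic for $|z|<r$ and
meromorphic in a neighborhood of $|z|\le r$, with poles of order at most
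$n\ge1$ on $|z|=r$. For $|\zeta|=1$ put
\[
a(\zeta)=\lim_{z\to r\zeta}\Bigl(1-\frac z{r\zeta}\Bigr)^n\psi(z),\qquad
\xi_k=\sum_\zeta a(\zeta)\zeta^{-k},
\]
where the sum is over the finitely many $\zeta$ with $a(\zeta)\ne0$. The
first lemma is standard; compare \cite[Theorem~5.2.1]{Wilf}. The second is
needed only for Theorems~\ref{thm2} and \ref{thm3}.

\begin{lem}\label{lemA1}
We have $\psi_k=\dfrac{k^{n-1}}{(n-1)!}\,r^{-k}\xi_k+E_{n,r}(k)$.
\end{lem}

\begin{proof}
The principal part at $r\zeta$ is a linear combination of the functions
$(1-z/(r\zeta))^{-i}$, $1\le i\le n$, in which $i=n$ has weight
$a(\zeta)$. The coefficient of $z^k$ in the $i$th function is
$\binom{k+i-1}{i-1}(r\zeta)^{-k}$. Once all the principal parts are
subtracted, the remainder is holomorphic in a disc of radius larger than
$r$. Its coefficients are $O((r+\varepsilon)^{-k})$ by Cauchy's estimate.
\end{proof}

\begin{lem}\label{lemA2}
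If $\{\psi_k\}$ is real and nonincreasing and $a(1)>0$, then $\xi_k$ is
real and $\inf_{k\ge0}\xi_k>0$.
\end{lem}

\begin{proof}
There are integers $N_i\to\infty$ such that $\zeta^{N_i}\to1$ for each
$\zeta$ in the sum: take a convergent subsequence of the vectors
$(\zeta^N)_\zeta$, and then differences of widely separated indices. By
Lemma~\ref{lemA1},
\[
\xi_k=\lim_{i\to\infty}(n-1)!\,N_i^{1-n}\,r^{k+N_i}\,\psi_{k+N_i}.
\]
Hence $\xi_k$ is real and $\xi_{k+1}\le r\xi_k$. For $\zeta\ne1$, any sum
of consecutive powers of $\zeta$ has modulus at most $2/|1-\zeta|$. So
there is a constant $K$ such that, for all $k\ge0$ and $N\ge1$,
\[
Na(1)-K\le\xi_k+\dots+\xi_{k+N-1}\le(1+r+\dots+r^{N-1})\,\xi_k.
\]
Now fix $N>K/a(1)$.
\end{proof}

\end{document}
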